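\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=2.1cm,right=2.1cm,top=2.71cm,bottom=2.71cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dist}{dist}

\title[A short proof for a critical magnetic Schr\"odinger equation]{A short proof of multiplicity and concentration for a magnetic Schr\"odinger equation with exponential critical growth in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of d'Avenia and Ji on multiplicity and concentration of solutions of
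\[
\Big(\frac{\e}{i}\nabla-A(x)\Big)^2u+V(x)u=f(|u|^2)u,\quad x\in\R^2,
\]
where $V$ has a potential well, $f$ has exponential critical growth, and $\e>0$ is small. One convexity inequality both localizes the functions of low energy and provides an explicit deformation. The proof uses no penalization, no concentration-compactness and no ground state of the limit equation. It applies to continuous $A$ and $f$, and yields solutions with pairwise different moduli.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The subject of this paper is the magnetic Schr\"odinger equation
\begin{equation}\label{eq}
\Big(\frac{\e}{i}\nabla-A(x)\Big)^2u+V(x)u=f(|u|^2)u\quad\text{in }\R^2,
\end{equation}
where $u$ is complex valued, $\e>0$, and the potentials $A:\R^2\to\R^2$ and $V:\R^2\to\R$ are continuous. Its solutions are the profiles of standing waves of a nonlinear Schr\"odinger equation in an external electromagnetic field, and $\e\to0^+$ is the semiclassical limit.

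For $A\equiv0$, the study of this limit goes back to Floer and Weinstein \cite{FW}. Del Pino and Felmer \cite{DF} introduced a penalization of the nonlinearity which needs only local information on $V$. Cingolani and Lazzo \cite{CL}, following Benci and Cerami \cite{BC}, estimated the number of solutions by the category of the set of minima of $V$.

In the magnetic case, multiplicity results for subcritical nonlinearities were obtained by Cingolani \cite{Ci}, Alves, Figueiredo and Furtado \cite{AFF}, Cingolani, Jeanjean and Tanaka \cite{CJT}, and Ji and R\u adulescu \cite{JR}. For exponential critical growth in the plane, the result under a local condition on $V$ is due to d'Avenia and Ji \cite{DJ}. The same authors later treated a global condition on $V$, with $A$ only continuous \cite{DJ2}, and, together with Li, constructed multi-peak solutions by penalization \cite{DJL}.

Our aim is a simpler proof of \cite[Theorem 1.1]{DJ}. As in that paper, the potential $V$ satisfies:
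\begin{enumerate}[label=($V_\arabic*$)]
\item $V\ge V_0$ in $\R^2$ for a constant $V_0>0$;
\item $V_0=\min_\Lambda V<\min_{\partial\Lambda}V$ for some bounded open set $\Lambda\subset\R^2$.
\end{enumerate}
Thus $M:=\{x\in\Lambda:V(x)=V_0\}$ is nonempty and compact. We put $M_\delta:=\{x\in\R^2:\dist(x,M)<\delta\}$ and $F(t):=\int_0^tf(s)\,ds$. In \cite{DJ}, $A$ is H\"older continuous and $f\in C^1(\R,\R)$ is subject to the following conditions:
\begin{enumerate}[label=($f_\arabic*$)]
\item $f=0$ on $(-\infty,0]$;
\item as $t\to+\infty$, $tf(t^2)e^{-\alpha t^2}$ tends to $0$ if $\alpha>4\pi$ and to $+\infty$ if $0<\alpha<4\pi$;
\item $0<\theta F(t)\le2tf(t)$ for all $t>0$, with some $\theta>2$;
\item $f'(t)\ge\frac{p-2}{2}C_pt^{(p-4)/2}$ for all $t>0$, with some $p>2$ and
\[
C_p>\max\Big\{\Big[\frac{2\theta}{\theta-2}\,\frac{\beta_p}{\min\{1,V_0\}}\Big]^{\frac{p-2}2},\ V_0\Big(\frac{p-2}p\Big)^{\frac{p-2}2}S_p^{p/2}\Big\};
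\]
\item $f'(t)\le e^{4\pi t}-1$ for all $t\geq 0$.
\end{enumerate}
Here $S_p$ is the best constant in $S_p\|v\|_p^2\le\|\nabla v\|_2^2+\|v\|_2^2$, and $\beta_p$ is the infimum of the functional $\tilde I_0(v):=\frac12\|\nabla v\|_2^2+\frac{V_0}2\|v\|_2^2-\frac1p\|v\|_p^p$ on its Nehari manifold in $H^1(\R^2,\R)$.

We only need the following consequences of these conditions (see Lemma \ref{hyp}):
\begin{enumerate}[label=($h_\arabic*$)]
\item $f$ is continuous and strictly increasing on $[0,+\infty)$, and $f(0)=0$;
\item $f(t)=O(e^{\alpha t})$ as $t\to+\infty$, for every $\alpha>4\pi$;
\item $\theta F(t)\le2tf(t)$ for all $t>0$, with some $\theta>2$;
\item $c_0<\kappa:=\frac{\theta-2}{2\theta}$, where
\[
c_0:=\inf_{v\in H^1(\R^2,\R)\setminus\{0\}}\ \sup_{t\ge0}J_0(tv),\qquad
J_0(v):=\frac12\int\big(|\nabla v|^2+V_0v^2-F(v^2)\big)dx.
\]
\end{enumerate}

The main result reads as follows.

\begin{theorem}\label{mt}
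Let $A$ and $V$ be continuous and assume $(V_1)$, $(V_2)$. Let $f$ satisfy $(f_1)$--$(f_5)$ or, more generally, $(h_1)$--$(h_4)$. For every $\delta>0$ with $M_\delta\subset\Lambda$ there is $\e_\delta>0$ such that, for $0<\e<\e_\delta$, equation \eqref{eq} has at least $\cat_{M_\delta}(M)$ nontrivial solutions with pairwise different moduli.

These solutions are continuous and vanish at infinity. If $\e_n\to0^+$, $u_n$ is any one of them for $\e=\e_n$, and $\eta_n$ is any global maximum point of $|u_n|$, then
\[
\dist(\eta_n,M)\to0\quad\text{and}\quad V(\eta_n)\to V_0.
\]
If $|A(x)|\le C(1+|x|)$, in particular if $A$ is H\"older continuous on $\R^2$, they belong to $H^1(\R^2,\mathbb C)$.
\end{theorem}

Since $e^{i\tau}u$ solves \eqref{eq} whenever $u$ does, solutions should be counted up to constant phases; this is why we count moduli. Also, no rate of vanishing of $f$ at $0$ is required. For instance, $f(t)=\lambda t^se^{4\pi t}$ is admissible for every $s>0$ if $\lambda$ is large.

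The proof in \cite{DJ} penalizes $f$ and builds test functions from an exponentially decaying ground state of the limit equation. It then proves compactness up to translations for minimizing sequences, applies critical point theory on a $C^1$ Nehari manifold, and removes the penalization by Moser iteration. None of these steps occurs here. We use instead the tangent line inequality for the convex function $F$ (Lemma \ref{key}), which bounds the energy of any function $\varphi$ in terms of the linear operator with potential $V-f(|u|^2)$. We make two choices of $\varphi$.
\begin{itemize}
\item Taking for $\varphi$ a cut-off of $u$ shows that a function of low energy on the Nehari set has almost all its energy in one disk of radius $2\sqrt\e$, centered where $V$ is close to $V_0$. This disk cannot meet $\partial\Lambda$. So the functions living in $\Lambda$ form an open and closed part of the sublevel set, and there the Palais--Smale condition holds for the original functional.
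\item Taking for $\varphi$ a gradient step from $u$ gives an explicit deformation which lowers the energy. The count of the solutions follows directly.
\end{itemize}
The maximum points are then located by one convolution estimate. Note that we use in an essential way that $V_0$ is the global minimum of $V$, as $(V_1)$ states.

The ingredients have classical origins. The convexity inequality and the associated iteration are due to Nehari \cite{Ne}, and Coffman \cite{Co1,Co2} combined such iterations with Ljusternik--Schnirelmann theory. The averaging over translated cut-offs, a continuous form of the IMS localization formula, is taken from Lieb \cite{Li}. The use of test functions and barycenters follows \cite{BC,CL,Ci}. Localizing the Nehari set by a barycenter appears in Cao and Noussair \cite{CN}, and treating continuous nonlinearities through the radial projection in Szulkin and Weth \cite{SW}. Section \ref{sec5} uses the arguments of Kato \cite{Ka} and Agmon \cite{Ag}. What we add is the quantitative localization of Proposition \ref{loc} and the resulting scheme of proof. We quote only the diamagnetic, Sobolev and Trudinger--Moser inequalities, Rellich's theorem, and interior regularity for the Poisson equation.

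Section \ref{sec2} contains the functional setting and the convexity inequality. In Section \ref{sec3} we localize the problem and prove the Palais--Smale condition. In Section \ref{sec4} we count the critical points, and in Section \ref{sec5} we conclude the proof of Theorem \ref{mt}.

\subsection*{Notation}
\begin{itemize}
\item $C,C_0,C_1$ are positive constants, independent of $\e$ and of the functions being estimated.
\item $B_R(y)$ is the open disk of center $y$ and radius $R$. For $E\subset\R^2$, $E^c$ is its complement and $E_\e:=\{x:\e x\in E\}$.
\item $\|\cdot\|_q$ is the norm of $L^q(\R^2)$ and $q'$ is the exponent conjugate to $q$. Integrals are over $\R^2$ unless otherwise indicated.
\item $\cat_{M_\delta}(M)$ is the least number of closed subsets of $M_\delta$, each contractible in $M_\delta$, that cover $M$.
\end{itemize}

\section{The variational framework and the limit level}\label{sec2}

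We first check that our assumptions cover those of \cite{DJ}.

\begin{lemma}\label{hyp}
If $f\in C^1(\R,\R)$ satisfies $(f_1)$--$(f_4)$, then it satisfies $(h_1)$--$(h_4)$.
\end{lemma}

\begin{proof}
Only $(h_4)$ needs an argument. Integrating $(f_4)$ twice gives $\frac12F(t^2)\ge\frac{C_p}p|t|^p$. Hence $J_0(\lambda v)\le\lambda^2\tilde I_0(v)$ with $\lambda:=C_p^{-1/(p-2)}$. Since $\beta_p=\inf_{v\ne0}\max_{t\ge0}\tilde I_0(tv)$, we get $c_0\le\lambda^2\beta_p<\kappa\min\{1,V_0\}\le\kappa$.
\end{proof}

From now on we assume $(h_1)$--$(h_4)$. Put $D_\e u:=\nabla u-iA(\e x)u$. Replacing $u$ by $u(\e\,\cdot)$ turns \eqref{eq} into
\begin{equation}\label{res}
-D_\e\cdot D_\e u+V(\e x)u=f(|u|^2)u.
\end{equation}
We look for weak solutions in the completion $H_\e$ of $C_c^\infty(\R^2,\mathbb C)$ for the real scalar product
\[
\langle u,v\rangle_\e:=\re\int\big(D_\e u\cdot\overline{D_\e v}+V(\e x)u\bar v\big)dx,
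\]
whose norm is denoted by $\|\cdot\|_\e$. As $A$ and $V$ are locally bounded, $H_\e$ embeds in $H^1_{\rm loc}$ and contains all compactly supported $H^1$ functions. It is stable under multiplication by bounded Lipschitz functions. To include the limit functional, we let $H_0:=H^1(\R^2,\R)$ with $\|v\|_0^2:=\|\nabla v\|_2^2+V_0\|v\|_2^2$. For $\e\ge0$ and $u\in H_\e$ we set
\[
J_\e(u):=\frac12\|u\|_\e^2-\frac12\int F(|u|^2)dx.
\]

The diamagnetic inequality $|\nabla|u||\le|D_\e u|$ (see \cite[Theorem 7.21]{LL}) gives
\begin{equation}\label{dia}
\||u|\|_0^2+\int(V(\e x)-V_0)|u|^2dx\le\|u\|_\e^2.
\end{equation}
Thus $\|u\|_q\le C\|u\|_\e$ for each $2\le q<\infty$. By Rellich's theorem, $H_\e$ embeds compactly in $L^q_{\rm loc}$ for $q<\infty$. For real $\chi$, the product rule $D_\e(\chi u)=\chi D_\e u+u\nabla\chi$ yields
\begin{align}
\re\big(D_\e u\cdot\overline{D_\e(\chi u)}\big)&=\chi|D_\e u|^2+\nabla\chi\cdot|u|\nabla|u|,\label{p1}\\
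|D_\e(\chi u)|^2&=\chi^2|D_\e u|^2+\nabla(\chi^2)\cdot|u|\nabla|u|+|\nabla\chi|^2|u|^2.\label{p2}
\end{align}

We need the Trudinger--Moser inequality in the following form (see \cite{Cao,AT}).

\begin{lemma}\label{TM}
Let $v\in H^1(\R^2,\R)$. Then $e^{\alpha v^2}-1\in L^1(\R^2)$ for every $\alpha>0$. If $\alpha<4\pi$ and $\|\nabla v\|_2\le1$, then $\int(e^{\alpha v^2}-1)dx\le C_\alpha\|v\|_2^2$, where $C_\alpha$ depends only on $\alpha$.
\end{lemma}

By $(h_4)$ we can fix, once and for all, numbers $b,\rho,r,r_1$ with
\[
c_0<b<\kappa\rho,\qquad 1<r<r_1<1/\rho.
\]
Let $g:=\max\{f-V_0/4,0\}$. Since $g$ vanishes near $0$, $(h_2)$ gives $g(t)^q\le C(e^{q\alpha t}-1)$ for each $q\ge1$ and $\alpha>4\pi$. Hence $g(|u|^2)\in L^q$ for all $u\in H_\e$ and $1\le q<\infty$. Choosing $\alpha>4\pi$ with $r_1\alpha\rho<4\pi$ and applying Lemma \ref{TM} to $|u|/\sqrt\rho$, we get
\begin{equation}\label{gb}
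\|g(|u|^2)\|_q^q\le C\|u\|_2^2\le C\qquad\text{if }\|u\|_\e^2\le\rho\text{ and }q\in\{r,r_1\}.
\end{equation}
Moreover, by the H\"older and Sobolev inequalities, for $u,\varphi\in H_\e$ and measurable $E\subset\R^2$,
\begin{equation}\label{form}
\int_Ef(|u|^2)|\varphi|^2dx\le\Big(\frac14+C\|g(|u|^2)\|_{L^r(E)}\Big)\|\varphi\|_\e^2.
\end{equation}

The objects on which the proof rests are
\begin{gather*}
Q_u(\varphi,\psi):=\langle\varphi,\psi\rangle_\e-\re\int f(|u|^2)\varphi\bar\psi\,dx,\qquad Q_u(\varphi):=Q_u(\varphi,\varphi),\\
\cN_\e:=\{u\in H_\e\setminus\{0\}:Q_u(u)=0\},\qquad \mathcal E(t):=\tfrac12\big(tf(t)-F(t)\big).
\end{gather*}
By $(h_3)$, $\mathcal E(t)\ge\kappa tf(t)\ge0$. The next lemma collects standard facts on the Nehari set $\cN_\e$.

\begin{lemma}\label{neh}
Let $\e\ge0$.
\begin{enumerate}[label=\rm(\roman*)]
\item The maps $u\mapsto f(|u|^2)u\in L^2$ and $u\mapsto F(|u|^2)\in L^1$ are continuous on $H_\e$. Thus $J_\e$ is of class $C^1$, with $\langle\nabla J_\e(u),\psi\rangle_\e=Q_u(u,\psi)$, and its critical points for $\e>0$ solve \eqref{res}.
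\item For $u\ne0$, the ray $\{tu:t>0\}$ meets $\cN_\e$ at exactly one point $m_\e(u)$. The map $m_\e$ is continuous, and $J_\e(m_\e(u))=\max_{t\ge0}J_\e(tu)$.
\item If $u\in\cN_\e$, then $J_\e(u)=\int\mathcal E(|u|^2)dx\ge\kappa\|u\|_\e^2$ and $J_\e(u)\ge c_0$.
\item There is $\gamma>0$ such that $\|v\|_2^2\ge\gamma$ whenever $v\in\cN_0$ and $J_0(v)\le\kappa\rho$. In particular $c_0>0$, and $\cN_\e$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $u_n\to u$, every subsequence has a further one with $\sum\|u_n-u\|_\e<\infty$. Along it, $u_n\to u$ a.e.\ and $|u_n|\le w:=|u|+\sum_k|u_k-u|$, where $w\in H_0$ by \eqref{dia}. Since $w$ and $g(w^2)$ belong to $L^4$, we have $f(w^2)w\in L^2$ and $F(w^2)\le f(w^2)w^2\in L^1$. Dominated convergence applies.

(ii) By $(h_3)$, $f(t)\to+\infty$ as $t\to+\infty$. Hence $t^{-1}\frac d{dt}J_\e(tu)=\|u\|_\e^2-\int f(t^2|u|^2)|u|^2dx$ decreases strictly from $\|u\|_\e^2$ to $-\infty$ for $t\in(0,+\infty)$. It is continuous in $(t,u)$, so its unique zero depends continuously on $u$.

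(iii) The first claim follows from $\|u\|_\e^2=\int f(|u|^2)|u|^2dx$. By (ii) and \eqref{dia}, $J_\e(u)\ge\max_{t\ge0}J_0(t|u|)\ge c_0$.

(iv) By (iii), $\|v\|_0^2\le\rho$. Then \eqref{form} with $u=\varphi=v$ and \eqref{gb} give $1\le\frac14+C\|v\|_2^{2/r}$, which is the lower bound. Since $c_0=\inf_{\cN_0}J_0<\kappa\rho$, it follows that $c_0\ge\kappa V_0\gamma$. Finally, $\|u\|_\e^2\ge2J_\e(u)\ge2c_0$ on $\cN_\e$.
\end{proof}

We come to the convexity inequality.

\begin{lemma}\label{key}
For all $u,\varphi\in H_\e$,
\[
J_\e(\varphi)\le\frac12Q_u(\varphi)+\int_{\{\varphi\ne0\}}\mathcal E(|u|^2)dx.
\]
\end{lemma}

\begin{proof}
Since $F$ is convex, $F(s)\ge F(t)+f(t)(s-t)=f(t)s-2\mathcal E(t)$ for $s,t\ge0$. Take $s=|\varphi|^2$ and $t=|u|^2$, and integrate over $\{\varphi\ne0\}$.
\end{proof}

\section{The localized problem}\label{sec3}

In this section we single out the part of $\cN_\e$ on which we shall work. For $\e>0$ and $u\in\cN_\e$, define the energy measure
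\[
\mu_u(E):=\int_{E_\e}\mathcal E(|u|^2)dx,\qquad E\subset\R^2.
\]
It has total mass $J_\e(u)$ and depends only on $|u|$. By Lemma \ref{neh}(i), it is continuous in $u$ for the total variation norm. The following estimate is the heart of the proof.

\begin{proposition}\label{loc}
There are $\e_0,C_0>0$ with the following property. If $0<\e<\e_0$, $u\in\cN_\e$ and $J_\e(u)\le b$, then there is a point $y_u\in\R^2$ such that
\[
V(y_u)-V_0+\mu_u\big(B^c_{2\sqrt\e}(y_u)\big)\le C_0\big(J_\e(u)-c_0+\e\big).
\]
\end{proposition}

\begin{proof}
Fix a real $\chi\in C_c^\infty(B_1(0))$ with $\|\chi\|_2=1$. Let $\Gamma:=\|\nabla\chi\|_2^2$ and $\chi_z(x):=\sqrt\e\,\chi(\sqrt\e(x-z))$. For every $x$,
\[
\int\chi_z^2\,dz=1,\qquad\int\nabla(\chi_z^2)\,dz=0,\qquad\int|\nabla\chi_z|^2dz=\Gamma\e.
\]
By \eqref{p2} and Fubini's theorem,
\[
\int\Big(Q_u(\chi_zu)-\Gamma\e\|\chi_zu\|_2^2\Big)dz=Q_u(u)=0.
\]
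The set of $z$ with $\chi_zu\ne0$ has positive measure, and the integrand vanishes outside it. Hence it contains a point $z$ with $Q_u(\chi_zu)\le\Gamma\e\|\chi_zu\|_2^2$.

Let $y_u$ be a minimum point of $V$ on the closure of $B_{\sqrt\e}(\e z)$; then $B_{\sqrt\e}(\e z)\subset B:=B_{2\sqrt\e}(y_u)$. Choose $t>0$ such that $v:=t|\chi_zu|\in\cN_0$. By \eqref{dia} and Lemma \ref{key},
\[
J_0(v)+\frac12(V(y_u)-V_0)\|v\|_2^2\le J_\e(t\chi_zu)\le\frac{\Gamma\e}2\|v\|_2^2+\mu_u(B).
\]
Since $\kappa V_0\|v\|_2^2\le J_0(v)$, with $C_1:=\Gamma/(2\kappa V_0)$ we obtain
\[
(1-C_1\e)J_0(v)+\frac12(V(y_u)-V_0)\|v\|_2^2\le\mu_u(B)\le b.
\]
Define $\e_0$ by $(1-C_1\e_0)\kappa\rho=b$. Then $c_0\le J_0(v)\le\kappa\rho$, and so $\|v\|_2^2\ge\gamma$ by Lemma \ref{neh}(iv). Writing $\mu_u(B)=J_\e(u)-\mu_u(B^c)$, we conclude that
\[
\frac\gamma2(V(y_u)-V_0)+\mu_u(B^c)\le J_\e(u)-c_0+C_1c_0\e.\qedhere
\]
\end{proof}

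Next we produce functions of low energy near each point of $M$.

\begin{lemma}\label{test}
There are numbers $b_\e>c_0$, with $b_\e\to c_0$ as $\e\to0^+$, and continuous maps $\Phi_\e:M\to\cN_\e$ such that, for all $y\in M$,
\[
J_\e(\Phi_\e(y))\le b_\e\qquad\text{and}\qquad\mu_{\Phi_\e(y)}\big(B^c_{\sqrt\e}(y)\big)=0.
\]
\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty(\R^2,\R)\setminus\{0\}$, let $\varphi_{\e,y}(x):=\varphi(x-y/\e)e^{iA(y)\cdot x}$. This element of $H_\e$ depends continuously on $y\in M$. Set
\[
b_\e:=\e+\inf_\varphi\max_{y\in M}J_\e(m_\e(\varphi_{\e,y})),
\]
where the infimum is over those $\varphi$ supported in $B_{1/\sqrt\e}(0)$. We can then take $\Phi_\e(y):=m_\e(\varphi_{\e,y})$ for a $\varphi$ which attains the infimum up to $\e$. Clearly $b_\e>c_0$.

Now fix $\varphi$; it is admissible for all small $\e$. Uniformly in $y\in M$,
\[
\|\varphi_{\e,y}\|_\e^2=\int\Big(|\nabla\varphi|^2+\big(|A(y+\e x)-A(y)|^2+V(y+\e x)\big)\varphi^2\Big)dx\to\|\varphi\|_0^2\quad\text{as }\e\to0^+.
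\]
Moreover, $J_\e(m_\e(\varphi_{\e,y}))=\Theta(\|\varphi_{\e,y}\|_\e^2)$, where $\Theta(a):=\frac12\sup_{t\ge0}\big(at^2-\int F(t^2\varphi^2)dx\big)$. The function $\Theta$ is finite and convex on $\R$, hence continuous. So $\limsup_{\e\to0^+}b_\e\le\Theta(\|\varphi\|_0^2)=J_0(m_0(\varphi))$. By density and the continuity of $J_0\circ m_0$, the infimum of the right-hand side over $\varphi$ is $c_0$.
\end{proof}

The localized problem consists in finding critical points of $J_\e$ in the closed set
\[
X_\e:=\{u\in\cN_\e:J_\e(u)\le b_\e,\ \mu_u(\Lambda)\ge c_0/2\}.
\]
From now on $\e$ is so small that $\e<\e_0$ and $b_\e\le b$. Then $\|u\|_\e^2\le\rho<1$ on $X_\e$, so \eqref{gb} applies. With $\sigma_\e:=C_0(b_\e-c_0+\e)\to0$, Proposition \ref{loc} gives
\begin{equation}\label{conc}
V(y_u)\le V_0+\sigma_\e,\qquad\mu_u\big(B^c_{2\sqrt\e}(y_u)\big)\le\sigma_\e\qquad\text{if }u\in\cN_\e\text{ and }J_\e(u)\le b_\e.
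\end{equation}
We write $\Omega_u:=\{x:|\e x-y_u|\ge2\sqrt\e\}$.

\begin{lemma}\label{well}
For all small $\e$ the following statements hold.
\begin{enumerate}[label=\rm(\roman*)]
\item If $u\in\cN_\e$ and $J_\e(u)\le b_\e$, then $\mu_u(\Lambda)\ne c_0/2$. If $u\in X_\e$, then $B_{2\sqrt\e}(y_u)\subset\Lambda$.
\item As $\e\to0^+$, $\dist(y_u,M)\to0$ and $\|g(|u|^2)\|_{L^r(\Omega_u)}\to0$, uniformly in $u\in X_\e$.
\item If $u\in X_\e$ and $\varphi\in H_\e$, then $\frac12\|\varphi\|_\e^2\le Q_u(\varphi)+\int_{\Lambda_\e}f(|u|^2)|\varphi|^2dx$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By $(V_2)$, for small $\e$ we have $V>V_0+\sigma_\e$ at all points within distance $2\sqrt\e$ of $\partial\Lambda$, and also $\sigma_\e<c_0/2$. By \eqref{conc}, the disk $B_{2\sqrt\e}(y_u)$ does not meet $\partial\Lambda$. Either it is disjoint from $\Lambda$ and $\mu_u(\Lambda)\le\sigma_\e<c_0/2$, or it lies in $\Lambda$ and $\mu_u(\Lambda)\ge c_0-\sigma_\e>c_0/2$.

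(ii) The first limit follows from $y_u\in\Lambda$, $V(y_u)\le V_0+\sigma_\e$ and the compactness of $\overline\Lambda$. For the second, let $a>0$ satisfy $f(a)=V_0/4$. Where $g(|u|^2)>0$ we have $\mathcal E(|u|^2)\ge\kappa af(a)$. So, by \eqref{conc}, the part of $\Omega_u$ where $g(|u|^2)>0$ has measure at most $C\sigma_\e$. H\"older's inequality and \eqref{gb} with $q=r_1$ give $\|g(|u|^2)\|_{L^r(\Omega_u)}\le C\sigma_\e^{1/r-1/r_1}$.

(iii) By (i), $\Lambda_\e^c\subset\Omega_u$. Then (ii) and \eqref{form} give $\int_{\Lambda_\e^c}f(|u|^2)|\varphi|^2dx\le\frac12\|\varphi\|_\e^2$ for small $\e$.
\end{proof}

The Palais--Smale condition follows at once.

\begin{proposition}\label{PS}
Let $\e$ be small and fixed. Every sequence $(u_n)\subset X_\e$ with $\nabla J_\e(u_n)\to0$ has a subsequence converging in $X_\e$.
\end{proposition}

\begin{proof}
The sequence is bounded, so we may assume $w_n:=u_n-u\rightharpoonup0$ for some $u\in H_\e$. We have
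\[
Q_{u_n}(w_n)=\langle\nabla J_\e(u_n),w_n\rangle_\e-Q_{u_n}(u,w_n)=o(1)+\re\int f(|u_n|^2)u\overline{w_n}\,dx.
\]
Put $k_n:=|u||w_n|+\mathbf 1_{\Lambda_\e}|w_n|^2$. By Lemma \ref{well}(iii) and \eqref{gb},
\[
\frac12\|w_n\|_\e^2\le o(1)+\int f(|u_n|^2)k_n\,dx\le o(1)+\frac{V_0}4\|k_n\|_1+C\|k_n\|_{r'}.
\]
For $1\le q<\infty$, the sequence $(w_n)$ is bounded in $L^{2q}$ and tends to $0$ in $L^{2q}_{\rm loc}$. Since $u\in L^{2q}$ and $\Lambda_\e$ is bounded, $k_n\to0$ in $L^q$. Hence $u_n\to u$, and $u\in X_\e$ because $X_\e$ is closed.
\end{proof}

\section{Multiple solutions for the localized problem}\label{sec4}

Fix $\delta>0$ with $M_\delta\subset\Lambda$. On $X_\e$ we define the barycenter
\[
\beta_\e(u):=\frac1{\mu_u(\Lambda)}\int_\Lambda x\,d\mu_u(x).
\]
It is continuous and depends only on $|u|$.

\begin{lemma}\label{bar}
For small $\e$, we have $\Phi_\e(M)\subset X_\e$ and $\beta_\e(X_\e)\subset M_\delta$, and $\beta_\e\circ\Phi_\e$ is homotopic to the inclusion $M\to M_\delta$.
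\end{lemma}

\begin{proof}
For $u\in X_\e$, \eqref{conc} and $y_u\in\Lambda$ give $|\beta_\e(u)-y_u|\le2\sqrt\e+2\sigma_\e\operatorname{diam}(\Lambda)/c_0$. So $\beta_\e(X_\e)\subset M_\delta$ for small $\e$, by Lemma \ref{well}(ii). If $\sqrt\e<\delta$ and $y\in M$, the measure $\mu_{\Phi_\e(y)}$ has mass at least $c_0$ and is carried by $B_\delta(y)\subset M_\delta\subset\Lambda$. Hence $\Phi_\e(y)\in X_\e$ and $\beta_\e(\Phi_\e(y))\in B_\delta(y)$. The segment from $y$ to $\beta_\e(\Phi_\e(y))$ gives the homotopy.
\end{proof}

The second application of Lemma \ref{key} provides the deformation.

\begin{lemma}\label{def}
For small $\e$, the formula $T_s(u):=m_\e(u-s\nabla J_\e(u))$ defines a continuous map $[0,1]\times X_\e\to X_\e$, with $T_0=\mathrm{id}$ and
\begin{equation}\label{drop}
J_\e(T_s(u))\le J_\e(u)-c_0s\,\frac{\|\nabla J_\e(u)\|_\e^2}{1+\|\nabla J_\e(u)\|_\e^2}.
\end{equation}
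\end{lemma}

\begin{proof}
Let $u\in X_\e$ and $w:=\nabla J_\e(u)$. Then $\langle w,u\rangle_\e=Q_u(u)=0$, and so $0<\|u-sw\|_\e^2\le1+\|w\|_\e^2$. Thus $T_s(u)=t(u-sw)$ is well defined and continuous in $(s,u)$. Since $\|T_s(u)\|_\e^2\ge2c_0$, we have $t^2\ge2c_0/(1+\|w\|_\e^2)$. Moreover, $Q_u(u,w)=\|w\|_\e^2$ and $Q_u(w)\le\|w\|_\e^2$, whence
\[
Q_u(u-sw)=-2s\|w\|_\e^2+s^2Q_u(w)\le-s\|w\|_\e^2.
\]
Lemma \ref{key} gives $J_\e(T_s(u))\le J_\e(u)-\frac12t^2s\|w\|_\e^2$, and \eqref{drop} follows. In particular $J_\e(T_s(u))\le b_\e$. By Lemma \ref{well}(i), the continuous function $s\mapsto\mu_{T_s(u)}(\Lambda)$ never takes the value $c_0/2$. Hence $T_s(u)\in X_\e$.
\end{proof}

We can now count the critical points.

\begin{theorem}\label{mult}
For small $\e$, the set $X_\e$ contains at least $\cat_{M_\delta}(M)$ critical points of $J_\e$ with pairwise different moduli.
\end{theorem}

\begin{proof}
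We omit the index $\e$. For $Y\subset X$, let $\nu(Y)\in\{0,1,\dots,\infty\}$ be the least number of relatively open subsets of $X$ which cover $Y$ and on each of which $\beta$ is homotopic in $M_\delta$ to a constant. Clearly $\nu$ is monotone and subadditive. Moreover,
\begin{equation}\label{nu}
\nu(T_1^{-1}(Y))\le\nu(Y)\qquad\text{and}\qquad\nu(X)\ge\cat_{M_\delta}(M).
\end{equation}
For the first inequality, pull a cover back by $T_1$ and use that $\beta\circ T_1$ is homotopic to $\beta$. For the second, pull a cover of $X$ back by $\Phi$. By Lemma \ref{bar}, this gives a cover of $M$ by relatively open sets which are contractible in $M_\delta$, and it can be shrunk to a cover by compact sets.

Let $X^a:=\{u\in X:J(u)\le a\}$, and let $n(a)$ be the number of different moduli of the critical points in $X^a$. We may assume that these numbers are finite. Since $X^{b}=X$, by \eqref{nu} it is enough to prove that $\nu(X^a)\le n(a)$ for all $a\in\R$. This is true for $a<c_0$, when $X^a$ is empty. Suppose that it fails for some level, and let $a$ be the infimum of such levels.

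Let $k\ge0$ be the number of moduli of the critical points in $X$ with energy exactly $a$. These critical points have at most $k$ barycenters. Cover the barycenters by at most $k$ open disks contained in $M_\delta$, and let $U$ be the preimage under $\beta$ of their union. Then $U$ is open in $X$ and $\nu(U)\le k$. We claim that, for some $\zeta>0$,
\begin{equation}\label{incl}
X^{a+\zeta}\subset U\cup T_1^{-1}(X^{a-\zeta}).
\end{equation}
Otherwise there are $u_j\in X\setminus U$ with $a-1/j<J(T_1(u_j))\le J(u_j)\le a+1/j$. By \eqref{drop}, $\nabla J(u_j)\to0$. Proposition \ref{PS} then yields a critical point of energy $a$ in the closed set $X\setminus U$, contrary to the choice of $U$.

Recall that on $\cN$ the energy depends only on the modulus. By \eqref{incl} and \eqref{nu}, for $a\le a'\le a+\zeta$,
\[
\nu(X^{a'})\le k+\nu(X^{a-\zeta})\le k+n(a-\zeta)\le n(a').
\]
This contradicts the definition of $a$.
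\end{proof}

\section{Proof of Theorem \ref{mt}}\label{sec5}

The critical points just found already solve \eqref{res}, so it remains to locate their maxima. Let
\[
K(x):=\int_0^\infty\frac1{4\pi t}e^{-|x|^2/(4t)-V_0t}\,dt
\]
be the fundamental solution of $-\Delta+V_0$. It is positive, $\|K\|_1=1/V_0$, and Minkowski's inequality shows that $K\in L^q(\R^2)$ for $1\le q<\infty$.

\begin{lemma}\label{kato}
If $u\in H_\e$ solves \eqref{res}, then $u$ is continuous, vanishes at infinity, and satisfies
\[
|u|\le K*\big(f(|u|^2)|u|\big)\quad\text{in }\R^2.
\]
\end{lemma}

\begin{proof}
Put $v:=|u|$ and $W:=f(v^2)$, so that $Wv\in L^2$. In the weak sense,
\[
\Delta u=i\operatorname{div}(A(\e x)u)+iA(\e x)\cdot D_\e u+(V(\e x)-W)u.
\]
The right-hand side is the divergence of an $L^4_{\rm loc}$ field plus an $L^2_{\rm loc}$ function. An $H^1_{\rm loc}$ solution of such a Poisson equation in the plane is locally H\"older continuous \cite[Theorem 8.24]{GT}.

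Let $0\le\psi\in C_c^\infty(\R^2)$ and $v_\tau:=(v^2+\tau^2)^{1/2}$, with $\tau>0$. Since $v\nabla v=v_\tau\nabla v_\tau$ and $|\nabla v_\tau|\le|\nabla v|\le|D_\e u|$, identity \eqref{p1} gives
\[
\re\big(D_\e u\cdot\overline{D_\e(\psi u/v_\tau)}\big)=\frac\psi{v_\tau}\big(|D_\e u|^2-|\nabla v_\tau|^2\big)+\nabla v_\tau\cdot\nabla\psi\ge\nabla v_\tau\cdot\nabla\psi.
\]
Testing \eqref{res} with $\psi u/v_\tau$ and letting $\tau\to0$, we get $\langle v,\psi\rangle_0\le\int Wv\psi\,dx$. By density, this holds for all $0\le\psi\in H_0$. The function $w:=K*(Wv)\in H_0$ solves $-\Delta w+V_0w=Wv$, so the choice $\psi=(v-w)^+$ gives $v\le w$. Finally, $w$ is a convolution of two $L^2$ functions, and therefore it is continuous and vanishes at infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
By Lemma \ref{hyp} we may assume $(h_1)$--$(h_4)$. For small $\e$, Theorem \ref{mult} gives $\cat_{M_\delta}(M)$ solutions $u\in X_\e$ of \eqref{res} with pairwise different moduli. The functions $u(\cdot/\e)$ are the required solutions of \eqref{eq}. By Lemma \ref{kato}, they are continuous and vanish at infinity, so their moduli attain a maximum.

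Let $u\in X_\e$ be any solution of \eqref{res} and let $x_0$ be a global maximum point of $|u|$. Evaluating the inequality of Lemma \ref{kato} at $x_0$ and dividing by $|u(x_0)|$, we find
\begin{equation}\label{max}
1\le\big(K*f(|u|^2)\big)(x_0)\le\frac14+\int K(x_0-x)g(|u(x)|^2)dx.
\end{equation}
By \eqref{gb} and H\"older's inequality, there is $R>0$, independent of $\e$ and $u$, such that $B_R^c(x_0)$ contributes at most $1/4$ to the last integral. By Lemma \ref{well}(ii), for small $\e$ the set $\Omega_u$ contributes at most $\|K\|_{r'}\|g(|u|^2)\|_{L^r(\Omega_u)}\le1/4$. In view of \eqref{max}, these two sets do not cover $\R^2$. Hence
\[
|\e x_0-y_u|<2\sqrt\e+R\e.
\]
The maximum points of $|u(\cdot/\e)|$ are exactly the points $\e x_0$. So Lemma \ref{well}(ii) gives $\dist(\eta_n,M)\to0$, and $V(\eta_n)\to V_0$ by continuity.

Finally, let $\chi_j(x):=\min\{|x|,j\}$. By \eqref{p1} and \eqref{p2},
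\[
Q_u(\chi_ju)=Q_u(u,\chi_j^2u)+\int|\nabla\chi_j|^2|u|^2dx\le\|u\|_2^2,
\]
because $u$ is a critical point. Lemma \ref{well}(iii) then gives
\[
\frac{V_0}2\|\chi_ju\|_2^2\le\|u\|_2^2+\int_{\Lambda_\e}|x|^2f(|u|^2)|u|^2dx<+\infty.
\]
Letting $j\to\infty$, we obtain $|x|u\in L^2$. If $|A(x)|\le C(1+|x|)$, it follows that $\nabla u=D_\e u+iA(\e x)u\in L^2$, and so $u\in H^1(\R^2,\mathbb C)$.
\end{proof}

\end{document}
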